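\documentclass{amsart}
\usepackage{amssymb,bm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\ECM}{\mathit{ECM}}
\newcommand{\MDE}{\mathit{MDE}}
\newcommand{\TAF}{\mathit{TAF}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\phib}{\bm{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wdr}{\widetilde R}
\newcommand{\wdk}{\widetilde K_v}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

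\title[A short existence proof for a 3D-1D tumor growth model]{A short existence proof for a multispecies tumor growth model\\ with a 1D vascular network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K35, 35A01, 35D30, 35Q92}
\keywords{tumor growth, 3D-1D coupling, Cahn--Hilliard--Darcy system, weak solutions, energy inequality}

\begin{document}

\begin{abstract}
In this work, we give a short proof of the theorem of Fritz, Jha, K\"oppl, Oden, and Wohlmuth on global weak solutions of a phase-field tumor model coupled to a one-dimensional network of vessels. The flow in the tissue and in the vessels is solved exactly, as one symmetric elliptic problem. What remains is an evolution equation of linear growth, which is controlled by a single energy estimate. No trace, embedding, or Poincar\'e constant has to be tracked. As a by-product, the permeabilities of the vessel wall need not be small.
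\end{abstract}

\maketitle

\section{Introduction}

We revisit the existence theory for the model of vascular tumor growth proposed by Fritz, Jha, K\"oppl, Oden, and Wohlmuth \cite{FJKOW}. The model describes seven constituents of a three-dimensional tissue by Cahn--Hilliard, reaction-diffusion, and ordinary differential equations. The tissue carries a Darcy flow, and it exchanges fluid and nutrient with a one-dimensional network of vessels. The main result of \cite{FJKOW} states that this system has a global weak solution satisfying an energy inequality. Our aim is a simpler proof of that result.

The proof in \cite{FJKOW} discretizes the two pressures together with the constituents and bounds the exchange terms by their absolute values. It therefore has to carry trace, embedding, and Poincar\'e constants through three groups of estimates, until the wall permeabilities $L_p$, $L_\sigma$ and the tissue permeability $K$ can be chosen small enough. Two observations make this unnecessary. First, the exchange of fluid is \emph{dissipative}: when the two pressure equations are added, their wall terms form a square. The whole flow can thus be eliminated before any approximation is made. Second, the exchange of nutrient is \emph{of lower order}, because the trace on the wall is bounded by the geometric mean of the $L^2$ and $H^1$ norms. Only three couplings then matter in the energy estimate, and each takes one application of Young's inequality. The Galerkin system becomes an explicit differential equation of linear growth, and one weak continuity lemma handles the whole limit process. Of the smallness conditions in \cite{FJKOW}, only a weakened form of one survives, namely \eqref{Eq:Small} below.

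Much of what we use is known. We keep from \cite{FJKOW} the Faedo--Galerkin method, the weights on the two nutrient equations, and the test functions for which convection cancels against the Korteweg force. Expressing the flow through the other unknowns is a familiar device for tumor models without a network; see Garcke and Lam \cite{GL}, Ebenbeck and Garcke \cite{EG}, and Knopf and Signori \cite{KS}. The analysis of linear 3D-1D problems was developed by D'Angelo and Quarteroni \cite{DQ}. A symmetric coercive formulation, with averages over the wall, is due to Laurino and Zunino \cite{LZ}; see also \cite{KVWZ,MKR}. Our flow lemma is a variant of it. The tumor model was extended to growing networks in \cite{FJKOWW} and is reviewed in \cite{Fritz}, but we know of no second proof of its existence theorem. No result of these papers is used below.

The plan is the following. Section~\ref{Sec:Model} recalls the model, and Section~\ref{Sec:Prelim} collects the tools. In Section~\ref{Sec:Existence}, we state the theorem and check that it contains the one in \cite{FJKOW}. The proof is given in Section~\ref{Sec:Proof}.

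\section{Description of the model}\label{Sec:Model}

We state the equations in the form analyzed in \cite{FJKOW}, that is, with the cut-off $\C(x)=\max\{0,\min\{1,x\}\}$ in the convection terms and in the Korteweg force. Their derivation can be found there.

\subsection{Setup and notation}\label{Sec:Setup}
The tissue occupies a bounded domain $\Omega\subset\R^3$. The network $\Lambda$ is a finite graph with straight edges $\Lambda_i$. Integrals on $\Lambda$ and the derivative $\nabla$ along $\Lambda$ refer to arc length. The wall of the $i$-th vessel is the lateral surface $\Gamma_i\subset\Omega$ of the cylinder with axis $\Lambda_i$ and radius $R_i$. We write $\Gamma=\bigcup_i\Gamma_i$ and $L^2(\Gamma)=\prod_iL^2(\Gamma_i)$. The symbols $(\cdot,\cdot)$ and $|\cdot|$ denote the $L^2$ product and norm on $\Omega$ or on $\Lambda$, according to the argument, and a subscript $\Gamma$ marks those of $L^2(\Gamma)$.

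For $g\in L^2(\Gamma)$, let $\ov g\in L^2(\Lambda)$ be its mean over the circular cross-sections. For $y\in L^2(\Lambda)$, let $\Pi_\Gamma y\in L^2(\Gamma)$ be the extension that is constant on each of these circles. Both operations are bounded. With $\wdr=2\pi R_i$ on $\Lambda_i$, Fubini's theorem gives
\begin{equation}\label{Eq:Adjoint}
(g,\Pi_\Gamma y)_\Gamma=(\wdr\,\ov g,y).
\end{equation}
The conductivity $\wdk$ of the vessels is a positive constant on each edge, and $K_*$ denotes its maximum.

\subsection{Constituents}
The tissue fields are $\phib=(\phi_\alpha)_{\alpha\in\A}$, where $\A=\{P,H,N,\sigma,\MDE,\TAF,\ECM\}$. They describe the proliferative, hypoxic, and necrotic cells, the nutrient, the matrix-degrading enzymes, the angiogenesis factor, and the extracellular matrix. We put $\RD=\{\sigma,\MDE,\TAF\}$. The velocity and the pressure are $v,p$ in the tissue and $v_v,p_v$ in the network, and $\phi_v$ is the nutrient in the network.

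\subsection{Three-dimensional model}
The constituents satisfy
\[
\pt\phi_\alpha-\dv F_\alpha=S_\alpha\quad(\alpha\neq\sigma),\qquad
\pt\phi_\sigma-\dv F_\sigma=S_\sigma+J_{\sigma v,\Gamma}\,\delta_\Gamma,
\]
where $\delta_\Gamma$ is the surface measure on $\Gamma$, the sources $S_\alpha$ and the mobilities $m_\alpha$ are functions of $\phib$, and
\begin{equation}\label{Eq:Fluxes}
\begin{aligned}
F_\alpha&=m_\alpha\nabla\mu_\alpha-\C(\phi_\alpha)v, &&\alpha\in\{P,H\},\\
F_\sigma&=m_\sigma\big(D_\sigma\nabla\phi_\sigma\pm\chi_c\nabla(\phi_P+\phi_H)\big)-\C(\phi_\sigma)v,\\
F_\gamma&=D_\gamma m_\gamma\nabla\phi_\gamma, &&\gamma\in\{\MDE,\TAF\},\\
F_N&=F_\ECM=0.
\end{aligned}
\end{equation}
The strong form in \cite{FJKOW} has the minus sign in $F_\sigma$ and the weak form has the plus sign; we allow either. Given a potential $\Psi=\Psi(\phi_P,\phi_H,\phi_N)$, the chemical potentials and the Korteweg force are
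\begin{equation}\label{Eq:Shift}
\mu_\alpha=w_\alpha-\chi_c\phi_\sigma-\chi_h\phi_\ECM,\qquad
S_p=-\C(\phi_P)\nabla w_P-\C(\phi_H)\nabla w_H,
\end{equation}
where $w_\alpha=\p_\alpha\Psi-\eps_\alpha^2\Delta\phi_\alpha$ for $\alpha\in\{P,H\}$. The flow obeys $v=-K(\nabla p-S_p)$ and $\dv v=J_{pv,\Gamma}\,\delta_\Gamma$. Fluid and nutrient cross the wall at the rates
\begin{equation}\label{Eq:J3D}
J_{pv,\Gamma}=L_p(\Pi_\Gamma p_v-p),\qquad
J_{\sigma v,\Gamma}=f_{\sigma,v}(\phi_\sigma,\Pi_\Gamma\phi_v)\,J_{pv,\Gamma}+L_\sigma(\Pi_\Gamma\phi_v-\phi_\sigma).
\end{equation}
We prescribe $p=p_\infty$ on a part $\p\Omega_D$ of $\p\Omega$. The other boundary conditions are the natural ones.

\subsection{One-dimensional model}
On each edge, we have $\pt\phi_v-\nabla F_v=-\wdr J_{\sigma v}$, $v_v=-\wdk\nabla p_v$, and $\nabla v_v=-\wdr J_{pv}$, where
\begin{equation}\label{Eq:J1D}
\begin{gathered}
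F_v=D_vm_v(\phi_v)\nabla\phi_v-\C(\phi_v)v_v,\\
J_{pv}=L_p(p_v-\ov p),\qquad
J_{\sigma v}=f_{\sigma,v}(\ov\phi_\sigma,\phi_v)\,J_{pv}+L_\sigma(\phi_v-\ov\phi_\sigma).
\end{gathered}
\end{equation}
The fields $\phi_v$ and $p_v$ are continuous at the nodes. On a set $\p\Lambda_D$ of boundary nodes they take the values $\phi_{v,\infty}$ and $p_{v,\infty}$, which depend on time only. At all other nodes the fluxes balance.

\section{Analytical Preliminaries}\label{Sec:Prelim}

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$, $Y=L^2(\Lambda)$, and $X=H^1(\Lambda)$, where the elements of $X$ are continuous at the nodes. The subspaces $V_0\subset V$ and $X_0\subset X$ consist of the functions vanishing on $\p\Omega_D$ and $\p\Lambda_D$. We write $x\lesssim y$ or $x=O(y)$ for $|x|\le Cy$. The positive constants $c,C$ never depend on the initial data, the boundary data, or the Galerkin index.

Besides the Lax--Milgram and Gr\"onwall lemmas, we use four textbook facts. In (F1) and (F2), $\mathcal V\subset\mathcal H$ is a dense and compact embedding of separable Hilbert spaces.
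\begin{enumerate}[label=(F\arabic*)]
\item There is an orthonormal basis of $\mathcal H$ that is also an orthogonal basis of $\mathcal V$; this follows from the spectral theorem \cite[Chapter 6]{Brezis}.
\item The space $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$ embeds compactly in $L^2(0,T;\mathcal H)$ and continuously in $C([0,T];\mathcal H)$; see \cite[Corollary 4]{Simon} and \cite[Chapter 1, Theorem 3.1]{LM}.
\item Let $g:(0,T)\times\R^n\to\R^n$ be measurable in $t$ and continuous in $y$, with $|g(t,y)|\le a(t)(1+|y|)$ for some $a\in L^2(0,T)$. Then $y'=g(t,y)$ has a solution in $H^1(0,T;\R^n)$ for every initial value. This is Carath\'eodory's theorem \cite[Chapter 2]{CL} combined with Gr\"onwall's lemma.
\item If $f:\R^n\to\R$ is Lipschitz and $\phib\in V^n$, then $f(\phib)\in V$ and $|f(\phib)|_V\lesssim1+|\phib|_V$. This follows from the description of $H^1$ by difference quotients \cite[Chapter 9]{Brezis}.
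\end{enumerate}
The next two lemmas are also standard, and we include their proofs.

\begin{lemma}\label{Lem:Trace}
If $\Omega$ is a Lipschitz domain, then $|z|_\Gamma^2\lesssim|z|_H|z|_V$ for all $z\in V$.
\end{lemma}

\begin{proof}
Extend $z$ to $\R^3$ by an operator that is bounded in both $L^2$ and $H^1$ \cite[Chapter VI]{Stein}. Let $Z_i$ be the solid cylinder with wall $\Gamma_i$, and let $r$ be the distance to its axis. The divergence theorem for the field $z^2r\nabla r$ gives $R_i\int_{\Gamma_i}z^2=2\int_{Z_i}(z^2+rz\,\p_rz)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{Lem:Product}
On a finite measure space, let $a_k\to a$ strongly and $h_k\weak h$ weakly in $L^2$, where $a_k$ may be vector-valued. Then $g(a_k)h_k\weak g(a)h$ in $L^2$ for every bounded continuous $g$. Moreover, $f(a_k)\weak f(a)$ in $L^2$ for every continuous $f$ of at most linear growth.
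\end{lemma}

\begin{proof}
For $\zeta\in L^2$, dominated convergence gives $g(a_k)\zeta\to g(a)\zeta$ in $L^2$. Pairing with $h_k$ proves the first claim. For the second, write $f(x)=g(x)(1+|x|)$ with $g$ bounded and continuous.
\end{proof}

\section{Existence of Solutions}\label{Sec:Existence}

\begin{assumption}\label{Ass}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\Omega\subset\R^3$ is a bounded Lipschitz domain, $\Lambda$ and $\Gamma$ are as in Section~\ref{Sec:Setup}, and $0<T<\infty$. The set $\p\Omega_D$ has positive surface measure, and each component of $\Lambda$ meets $\p\Lambda_D$.
\item $\phi_{\alpha,0}\in V$ for $\alpha\in\A\setminus\RD$, $\phi_{\gamma,0}\in H$ for $\gamma\in\RD$, and $\phi_{v,0}\in Y$. Further, $p_\infty\in L^2(0,T;V)$, $p_{v,\infty}\in L^2(0,T)$, and $\phi_{v,\infty}\in H^1(0,T)$.
\item $\chi_c,\chi_h,L_p,L_\sigma\ge0$ and $\eps_P,\eps_H,K,D_\sigma,D_\MDE,D_\TAF,D_v>0$.
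\item The sources $S_\alpha:\R^7\to\R$, $\alpha\in\A$, are continuous with at most linear growth, and $S_N,S_\ECM$ are Lipschitz.
\item $f_{\sigma,v}:\R^2\to\R$ is bounded and continuous, and with $m_0,m_\infty$ from \textup{(A6)},
\begin{equation}\label{Eq:Small}
Km_\infty\chi_c^2<m_0^2D_\sigma^2 .
\end{equation}
\item The mobilities $m_\alpha$, $\alpha\in\{P,H\}\cup\RD$, are continuous with $0<m_0\le m_\alpha\le m_\infty$. The mobility $m_v$ is bounded and continuous with $m_v\ge m_0$.
\item $\Psi\in C^1(\R^3)$ is non-negative, and its gradient $\Psi'$ has at most linear growth.
\end{enumerate}
\end{assumption}

These hypotheses hold in the setting of \cite[Assumption 1]{FJKOW}, as we now explain.
\begin{itemize}
\item[(A1)] The conditions on the Dirichlet boundaries give the Poincar\'e inequality on $V_0$ and $X_0$. They are presupposed in \cite{FJKOW}, where these spaces are normed by the gradient. The positivity of $D_v$ and the bounds on $m_v$ are likewise used there without being listed.
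\item[(A4)] In \cite{FJKOW}, the sources $S_N,S_\ECM$ are Lipschitz, and the others are linear combinations of the $\phi_\gamma$ with bounded continuous coefficients.
\item[(A5)] In \cite{FJKOW}, the numbers $L_p$, $L_\sigma$, $K$ must be so small that the prefactors in the final differential inequality are positive. As recorded at the end of Step 3 in Section 5.2 there, this requires
\[
\frac{8m_\infty^2\chi_c^2}{m_0^2D_\sigma}<C_\sigma<\frac{D_\sigma m_0}{2K}
\]
for some $C_\sigma$. Hence $16Km_\infty^2\chi_c^2<m_0^3D_\sigma^2$, which implies \eqref{Eq:Small} because $m_0\le m_\infty$.
\item[(A7)] We do not need the quadratic lower bound on $\Psi$ assumed in \cite{FJKOW}.
\end{itemize}

The following is \cite[Definition 1]{FJKOW}, written in terms of the fluxes.

\begin{definition}[Weak solution]\label{Def:Weak}
A weak solution is a tuple $(\phib,\mu_P,\mu_H,v,p,\phi_v,v_v,p_v)$ with
\[
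\begin{aligned}
&\phi_\alpha\in H^1(0,T;V')\cap L^\infty(0,T;V),\quad\mu_\alpha\in L^2(0,T;V), &&\alpha\in\{P,H\},\\
&\phi_\beta\in H^1(0,T;H)\cap L^\infty(0,T;V), &&\beta\in\{N,\ECM\},\\
&\phi_\gamma\in H^1(0,T;V')\cap L^\infty(0,T;H)\cap L^2(0,T;V), &&\gamma\in\RD,\\
&\phi_v-\phi_{v,\infty}\in H^1(0,T;X_0')\cap L^\infty(0,T;Y)\cap L^2(0,T;X_0),\\
&(v,\,p-p_\infty,\,v_v,\,p_v-p_{v,\infty})\in L^2(0,T;H^3\times V_0\times Y\times X_0),
\end{aligned}
\]
where $H^3=H\times H\times H$, such that $\phi_\alpha(0)=\phi_{\alpha,0}$ for $\alpha\in\A\cup\{v\}$ and the following holds for almost every $t$. With the notation \eqref{Eq:Fluxes}--\eqref{Eq:J1D}, for all $\zeta\in V$ and $y\in X_0$,
\begin{gather}
\begin{aligned}
\langle\pt\phi_\alpha,\zeta\rangle+(F_\alpha,\nabla\zeta)&=(S_\alpha,\zeta),\qquad\alpha\in\A\setminus\{\sigma\},\\
\langle\pt\phi_\sigma,\zeta\rangle+(F_\sigma,\nabla\zeta)&=(S_\sigma,\zeta)+(J_{\sigma v,\Gamma},\zeta)_\Gamma,\\
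\langle\pt\phi_v,y\rangle+(F_v,\nabla y)&=-(\wdr J_{\sigma v},y),
\end{aligned}\label{Eq:Balance}\\
(w_\alpha,\zeta)=(\p_\alpha\Psi,\zeta)+\eps_\alpha^2(\nabla\phi_\alpha,\nabla\zeta),\qquad\alpha\in\{P,H\},\label{Eq:Potential}
\end{gather}
and for all $q\in V_0$ and $q_v\in X_0$,
\begin{equation}\label{Eq:Flow}
\begin{aligned}
v&=-K(\nabla p-S_p), &\qquad K(\nabla p,\nabla q)&=(J_{pv,\Gamma},q)_\Gamma+K(S_p,\nabla q),\\
v_v&=-\wdk\nabla p_v, & (\wdk\nabla p_v,\nabla q_v)&=-(\wdr J_{pv},q_v).
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}[Existence of a global weak solution]\label{Thm}
Under Assumption~\ref{Ass}, there is a weak solution that satisfies the energy inequality
\begin{equation}\label{Eq:Energy}
\begin{aligned}
&\|\Psi\|_{L^\infty(0,T;L^1(\Omega))}+\sum_{\alpha\in\A\setminus\RD}\|\phi_\alpha\|^2_{L^\infty(0,T;V)}+\sum_{\alpha\in\{P,H\}}\|\mu_\alpha\|^2_{L^2(0,T;V)}\\
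&\quad+\sum_{\gamma\in\RD}\|\phi_\gamma\|^2_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\|\phi_v\|^2_{L^\infty(0,T;Y)\cap L^2(0,T;X)}\\
&\quad+\|(v,p,v_v,p_v)\|^2_{L^2(0,T;H^3\times V\times Y\times X)}\lesssim\mathcal D,
\end{aligned}
\end{equation}
where
\[
\mathcal D=1+|\phi_{v,0}|_Y^2+\sum_{\alpha\in\A\setminus\RD}|\phi_{\alpha,0}|_V^2+\sum_{\gamma\in\RD}|\phi_{\gamma,0}|_H^2+\|p_\infty\|^2_{L^2(0,T;V)}+|\phi_{v,\infty}|^2_{H^1(0,T)}+|p_{v,\infty}|^2_{L^2(0,T)}.
\]
\end{theorem}

\section{Proof of Theorem 1}\label{Sec:Proof}

We first eliminate the flow, and then discretize, estimate, and pass to the limit. The size of the boundary data is measured by
\[
b(t)=1+|p_\infty(t)|_V+|p_{v,\infty}(t)|+|\phi_{v,\infty}(t)|+|\phi_{v,\infty}'(t)|,\qquad\int_0^Tb^2\,\dd t\lesssim\mathcal D.
\]

\subsection{Elimination of the flow}

\begin{lemma}\label{Lem:Flow}
Fix a time. For every $S_p\in H^3$, the equations \eqref{Eq:Flow} have exactly one solution with $p-p_\infty\in V_0$ and $p_v-p_{v,\infty}\in X_0$. The map $(S_p,p_\infty,p_{v,\infty})\mapsto(v,p,v_v,p_v)$ is linear and bounded from $H^3\times V\times\R$ to $H^3\times V\times Y\times X$, and
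\begin{equation}\label{Eq:Dissipation}
(S_p,v)\ge\frac{|v|^2}{K}+\frac{|v_v|^2}{K_*}-Cb\,(|S_p|+b).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq:Adjoint}, we have $(\wdr J_{pv},q_v)=(J_{pv,\Gamma},\Pi_\Gamma q_v)_\Gamma$. The two pressure equations are therefore equivalent to
\begin{equation}\label{Eq:Symmetric}
K(\nabla p,\nabla q)+(\wdk\nabla p_v,\nabla q_v)+L_p(p-\Pi_\Gamma p_v,\,q-\Pi_\Gamma q_v)_\Gamma=K(S_p,\nabla q)
\end{equation}
for all $(q,q_v)\in V_0\times X_0$. The form on the left is bounded on $V\times X$. Its wall term is non-negative on the diagonal, so it is coercive on $V_0\times X_0$ for every $L_p\ge0$. The Lax--Milgram lemma gives all claims except \eqref{Eq:Dissipation}. Taking $(q,q_v)=(p-p_\infty,p_v-p_{v,\infty})$ and inserting $\nabla p=S_p-v/K$, we find
\[
(S_p,v)=\frac{|v|^2}{K}+|\wdk^{-1/2}v_v|^2+L_p|p-\Pi_\Gamma p_v|_\Gamma^2+(v,\nabla p_\infty)+(J_{pv,\Gamma},p_\infty-p_{v,\infty})_\Gamma .
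\]
The last two terms are $O(b(|S_p|+b))$, because the solution map is bounded.
\end{proof}

We now treat the network nutrient as an eighth constituent. Let $\I=\A\cup\{v\}$, and set
\[
u_\alpha=\phi_\alpha\quad(\alpha\in\A),\qquad u_v=\phi_v-\phi_{v,\infty},\qquad S_v=-\wdr J_{\sigma v}-\phi_{v,\infty}' .
\]
Let $\bV=V^7\times X_0$ and $\bH=H^7\times Y$ be the product spaces, with the full $H^1$ norm on each factor of $\bV$. At a given time, any $u\in\bV$ and $w=(w_P,w_H)\in V\times V$ determine $\mu_P,\mu_H,S_p$ by \eqref{Eq:Shift}, then the flow by Lemma~\ref{Lem:Flow}, and then all fluxes and sources. Hence they determine the functional $B(u,w)\in\bV'$ given by
\[
\langle B(u,w),z\rangle=\sum_{\alpha\in\I}\big[(F_\alpha,\nabla z_\alpha)-(S_\alpha,z_\alpha)\big]-(J_{\sigma v,\Gamma},z_\sigma)_\Gamma .
\]
The whole model thus reduces to \eqref{Eq:Potential} and
\begin{equation}\label{Eq:Reduced}
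\pt u+B(u,w)=0,\qquad u(0)=u_0:=\big((\phi_{\alpha,0})_{\alpha\in\A},\,\phi_{v,0}-\phi_{v,\infty}(0)\big).
\end{equation}
Since $\C$, $f_{\sigma,v}$, and the mobilities are bounded, Lemmas~\ref{Lem:Trace} and \ref{Lem:Flow} and (A4) give
\begin{equation}\label{Eq:Growth}
|S_p|+|v|+|p|_V+|v_v|+|p_v|_X+|J_{\sigma v,\Gamma}|_\Gamma+\sum_{\alpha\in\I}\big(|F_\alpha|+|S_\alpha|\big)\lesssim b+|u|_\bV+|w|_V .
\end{equation}
In particular, $|B(u,w)|_{\bV'}$ obeys the same bound.

\begin{lemma}\label{Lem:Continuity}
If $(u^k,w^k)\weak(u,w)$ in $L^2(0,T;\bV\times V\times V)$ and $u^k\to u$ in $L^2(0,T;\bH)$, then $B(u^k,w^k)\weak B(u,w)$ in $L^2(0,T;\bV')$. At a fixed time, $\langle B(u,w),z\rangle$ depends continuously on $(u,w)$ and on the values of $p_\infty,p_{v,\infty},\phi_{v,\infty},\phi'_{v,\infty}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Trace}, $\phi_\sigma^k\to\phi_\sigma$ in $L^2((0,T)\times\Gamma)$. Hence the arguments of all nonlinear functions converge strongly in $L^2$, on $\Omega$, on $\Gamma$, and on $\Lambda$. Lemma~\ref{Lem:Product} first gives $S_p^k\weak S_p$. The flow then converges weakly, since it is a bounded linear function of $S_p$ and the data. Each $F_\alpha$, each $S_\alpha$, and $J_{\sigma v,\Gamma}$ is now a sum of terms covered by Lemma~\ref{Lem:Product}, and so converges weakly in $L^2$. The same argument without the time variable proves the second claim.
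\end{proof}

\subsection{Faedo--Galerkin discretization}
Choose bases by (F1) for $V\subset H$ and for $X_0\subset Y$. Let $V_k$ and $Y_k$ be the spans of their first $k$ elements, and put $\bV_k=V_k^7\times Y_k$. We write $\Pi_k$ for the $L^2$-orthogonal projections onto these spaces. By (F1), they are also $H^1$-orthogonal. They are therefore contractions in both norms, and they converge strongly to the identity. We seek $u^k(t)\in\bV_k$ and $w^k_\alpha(t)\in V_k$ such that $u^k(0)=\Pi_ku_0$ and
\begin{align}
(\pt u^k,z)_\bH+\langle B(u^k,w^k),z\rangle&=0 &&\text{for all }z\in\bV_k,\label{Eq:Gal1}\\
(\p_\alpha\Psi(\phi_P^k,\phi_H^k,\phi_N^k),\zeta)+\eps_\alpha^2(\nabla\phi^k_\alpha,\nabla\zeta)&=(w^k_\alpha,\zeta) &&\text{for all }\zeta\in V_k,\ \alpha\in\{P,H\}.\label{Eq:Gal2}
\end{align}
Equation \eqref{Eq:Gal2} defines $w^k$ as a continuous function of $u^k$ with at most linear growth. By \eqref{Eq:Growth} and Lemma~\ref{Lem:Continuity}, equation \eqref{Eq:Gal1} is then of the type (F3). It has a solution $u^k\in H^1(0,T;\bV_k)$ on the whole time interval.

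\subsection{Energy estimates}
We drop the index $k$ from the unknowns. Choose the weights
\[
\lambda_\sigma=\frac{2m_0D_\sigma}{K},\qquad\lambda_v=\frac{2m_0D_v}{K_*},\qquad\lambda_\alpha=1\quad\text{for all other }\alpha\in\I,
\]
and define
\[
E=\int_\Omega\Psi\,\dd x+\frac12\sum_{\alpha\in\{P,H\}}\eps_\alpha^2|\nabla\phi_\alpha|^2+\frac12\sum_{\beta\in\{N,\ECM\}}|\nabla\phi_\beta|^2+\frac12\sum_{\alpha\in\I}\lambda_\alpha|u_\alpha|^2 .
\]
This is a $C^1$ function on $\bV_k$, so it is absolutely continuous in time. We measure all terms against the two quantities
\[
\ell=(b^2+E)^{1/2}\qquad\text{and}\qquad M=\ell+|u|_\bV+|w|_V .
\]
The norms $|u|_\bH$ and $|\Psi'|$ and the $V$ norms of $\phi_P,\phi_H,\phi_N,\phi_\ECM$ are $O(\ell)$. Everything in \eqref{Eq:Growth} is $O(M)$. Taking $\zeta=w_\alpha$ in \eqref{Eq:Gal2} and applying Lemma~\ref{Lem:Trace} to $\phi_\sigma$, we also get
\begin{equation}\label{Eq:Interp}
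|w|^2+|\phi_\sigma|_\Gamma^2\lesssim\ell M .
\end{equation}

\subsubsection*{Step 1 (Testing)}
Define $z\in\bV_k$ by $z_\alpha=w_\alpha+\phi_\alpha$ for $\alpha\in\{P,H\}$ and $z_\alpha=\lambda_\alpha u_\alpha$ otherwise. The chain rule and \eqref{Eq:Gal2} with $\zeta=\pt\phi_\alpha$ give
\[
E'=(\pt u,z)_\bH+(\p_N\Psi,\pt\phi_N)+\sum_{\beta\in\{N,\ECM\}}(\nabla\phi_\beta,\nabla\pt\phi_\beta).
\]
For $\beta\in\{N,\ECM\}$, equation \eqref{Eq:Gal1} reads $\pt\phi_\beta=\Pi_kS_\beta$, so $|\pt\phi_\beta|_V\lesssim M$ by (F4). All terms on the right except the first are therefore $O(\ell M)$. The first equals $-\langle B(u,w),z\rangle$. In it, the sources and the wall flux are $O(M)$, while $|z|_\bH+|z_\sigma|_\Gamma\lesssim(\ell M)^{1/2}$ by \eqref{Eq:Interp}. Since $\ell\le M$, we obtain
\begin{equation}\label{Eq:Tested}
E'+\sum_{\alpha\in\I}(F_\alpha,\nabla z_\alpha)\le C\ell^{1/2}M^{3/2}.
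\end{equation}

\subsubsection*{Step 2 (Estimates)}
In the sum in \eqref{Eq:Tested}, every product containing $\nabla\phi_P$, $\nabla\phi_H$, or $\nabla\phi_\ECM$ is $O(\ell M)$. By \eqref{Eq:Fluxes} and \eqref{Eq:Shift}, the two Cahn--Hilliard equations thus contribute
\[
\sum_{\alpha\in\{P,H\}}\big(m_\alpha(\nabla w_\alpha-\chi_c\nabla\phi_\sigma),\nabla w_\alpha\big)+(S_p,v)+O(\ell M).
\]
Young's inequality gives $(\nabla w_\alpha-\chi_c\nabla\phi_\sigma)\cdot\nabla w_\alpha\ge\frac12|\nabla w_\alpha|^2-\frac12\chi_c^2|\nabla\phi_\sigma|^2$ pointwise. Together with \eqref{Eq:Dissipation}, this yields
\begin{equation}\label{Eq:CH}
\sum_{\alpha\in\{P,H\}}(F_\alpha,\nabla z_\alpha)\ge\frac{m_0}{2}|\nabla w|^2-m_\infty\chi_c^2|\nabla\phi_\sigma|^2+\frac{|v|^2}{K}+\frac{|v_v|^2}{K_*}-C\ell M .
\end{equation}
For the two nutrient equations, we use $0\le\C\le1$ and
\[
\lambda_\sigma|v||\nabla\phi_\sigma|\le\frac{|v|^2}{K}+\frac{K\lambda_\sigma^2}{4}|\nabla\phi_\sigma|^2,\qquad
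\lambda_v|v_v||\nabla u_v|\le\frac{|v_v|^2}{K_*}+\frac{K_*\lambda_v^2}{4}|\nabla u_v|^2 .
\]
By the choice of the weights,
\begin{equation}\label{Eq:Nutrients}
(F_\sigma,\nabla z_\sigma)\ge\frac{m_0^2D_\sigma^2}{K}|\nabla\phi_\sigma|^2-\frac{|v|^2}{K}-C\ell M,\qquad
(F_v,\nabla z_v)\ge\frac{m_0^2D_v^2}{K_*}|\nabla u_v|^2-\frac{|v_v|^2}{K_*}.
\end{equation}
Finally, $(F_\gamma,\nabla z_\gamma)\ge m_0D_\gamma|\nabla\phi_\gamma|^2$ for $\gamma\in\{\MDE,\TAF\}$.

When we add these bounds, the velocities cancel, and the coefficient of $|\nabla\phi_\sigma|^2$ is positive by \eqref{Eq:Small}. The sum thus controls $|\nabla w|^2$ and $|\nabla u_\alpha|^2$ for $\alpha\in\RD\cup\{v\}$. The remaining parts of $M^2$ are $O(\ell M)$, by \eqref{Eq:Interp}. Hence
\[
\sum_{\alpha\in\I}(F_\alpha,\nabla z_\alpha)\ge cM^2-C\ell M .
\]

\subsubsection*{Step 3 (Gr\"onwall lemma)}
We insert this in \eqref{Eq:Tested} and apply Young's inequality to get
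\[
E'+cM^2\le C\ell^{1/2}M^{3/2}\le\frac c2M^2+C(b^2+E).
\]
By (A7), $\Psi$ grows at most quadratically. As $\Pi_k$ is a contraction, it follows that $E(0)\lesssim\mathcal D$. Gr\"onwall's lemma now gives, uniformly in $k$,
\begin{equation}\label{Eq:Uniform}
\sup_{[0,T]}E+\int_0^TM^2\,\dd t\lesssim\mathcal D .
\end{equation}

\subsection{Limit process}

\subsubsection*{Weak and strong convergence}
For $z\in\bV$, we have
\[
(\pt u^k,z)_\bH=-\langle B(u^k,w^k),\Pi_kz\rangle=O(M|z|_\bV).
\]
So, by \eqref{Eq:Uniform}, $u^k$ is bounded in $L^2(0,T;\bV)\cap H^1(0,T;\bV')$ and $w^k$ is bounded in $L^2(0,T;V\times V)$. A subsequence converges weakly in these spaces to some $(u,w)$. By (F2), $u^k\to u$ in $L^2(0,T;\bH)$ and $u^k(0)\weak u(0)$ in $\bH$. In particular, $u(0)=u_0$.

\subsubsection*{Passage to the limit}
Fix $j$, $z\in\bV_j$, and $\zeta\in V_j$. For $k\ge j$, multiply \eqref{Eq:Gal1} and \eqref{Eq:Gal2} by $\eta\in C_c^\infty(0,T)$ and integrate in time. The term with $B$ converges by Lemma~\ref{Lem:Continuity}, the term with $\p_\alpha\Psi$ converges by Lemma~\ref{Lem:Product}, and all other terms are linear. By density, $(u,w)$ solves \eqref{Eq:Potential} and \eqref{Eq:Reduced}. We define $\phi_v=u_v+\phi_{v,\infty}$, the potentials $\mu_\alpha$ by \eqref{Eq:Shift}, and the flow by Lemma~\ref{Lem:Flow}. Then \eqref{Eq:Balance}--\eqref{Eq:Flow} hold. For $\beta\in\{N,\ECM\}$, the equation itself shows that $\pt\phi_\beta=S_\beta\in L^2(0,T;H)$.

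\subsubsection*{Energy inequality}
The $L^2$ and $L^\infty$ bounds in time that \eqref{Eq:Uniform} gives for $u^k$ and $w^k$ pass to the limit by weak and weak-$*$ lower semicontinuity of norms. This bounds $\phib$, $\phi_v$, $\mu_P$, and $\mu_H$ as claimed in \eqref{Eq:Energy}. The bound for the flow follows from \eqref{Eq:Growth}, and the bound for $\Psi$ from its quadratic growth. This also supplies the remaining regularity required in Definition~\ref{Def:Weak}. \qed

\begin{remark}
In \cite{FJKOW}, the points of an edge are labelled by $s_i\in(0,1)$. We have used arc length, since $\wdr$ is the wall area per unit length and the exchange then conserves volume. If integrals and derivatives on $\Lambda$ are taken in $s_i$ instead, the theorem still holds for sufficiently small $L_p$, which is the regime of \cite{FJKOW}. Indeed, \eqref{Eq:Adjoint} is used only to derive \eqref{Eq:Symmetric}, where $\Pi_\Gamma q_v$ is now divided on $\Gamma_i$ by the length of $\Lambda_i$. The wall term may lose its sign, but it is a bounded form of norm $O(L_p)$. For small $L_p$, Lemma~\ref{Lem:Flow} therefore holds with the extra term $-CL_p(|S_p|+b)^2$ in \eqref{Eq:Dissipation}. Since $(|S_p|+b)^2\lesssim|\nabla w|^2+\ell M$, this term is absorbed in \eqref{Eq:CH}. The rest of the proof is unchanged.
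\end{remark}

\section{Summary and outlook}

We have reproved the existence theorem of \cite{FJKOW} by solving the coupled flow exactly and estimating all constituents at once. The argument allows arbitrary wall permeabilities $L_p,L_\sigma\ge0$, Lipschitz domains, and potentials without a coercive lower bound.

The remaining condition \eqref{Eq:Small} is used once, when \eqref{Eq:CH} and \eqref{Eq:Nutrients} are added. It limits a feedback loop: the nutrient drives the cells by chemotaxis, the cells drive the flow, and the flow transports the nutrient. It holds for every $K>0$ if $\chi_c=0$. We do not know whether it can be removed in general. Uniqueness and degenerate mobilities lie outside the present argument, as they do in \cite{FJKOW}.

\begin{thebibliography}{99}

\bibitem{Brezis}
{\sc H.~Brezis}, {\em Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

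\bibitem{CL}
{\sc E.~A. Coddington and N.~Levinson}, {\em Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{DQ}
{\sc C.~D'Angelo and A.~Quarteroni}, {\em On the coupling of 1D and 3D diffusion-reaction equations: application to tissue perfusion problems}, Mathematical Models and Methods in Applied Sciences, 18 (2008), pp.~1481--1504.

\bibitem{EG}
{\sc M.~Ebenbeck and H.~Garcke}, {\em Analysis of a Cahn--Hilliard--Brinkman model for tumour growth with chemotaxis}, Journal of Differential Equations, 266 (2019), pp.~5998--6036.

\bibitem{Fritz}
{\sc M.~Fritz}, {\em Tumor evolution models of phase-field type with nonlocal effects and angiogenesis}, arXiv:2303.10968, 2023.

\bibitem{FJKOWW}
{\sc M.~Fritz, P.~K. Jha, T.~K\"oppl, J.~T. Oden, A.~Wagner, and B.~Wohlmuth}, {\em Modeling and simulation of vascular tumors embedded in evolving capillary networks}, arXiv:2101.10183, 2021.

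\bibitem{FJKOW}
{\sc M.~Fritz, P.~K. Jha, T.~K\"oppl, J.~T. Oden, and B.~Wohlmuth}, {\em Analysis of a new multispecies tumor growth model coupling 3D phase-fields with a 1D vascular network}, Nonlinear Analysis: Real World Applications, 61 (2021), 103331; arXiv:2006.10477.

\bibitem{GL}
{\sc H.~Garcke and K.~F. Lam}, {\em Global weak solutions and asymptotic limits of a Cahn--Hilliard--Darcy system modelling tumour growth}, AIMS Mathematics, 1 (2016), pp.~318--360.

\bibitem{KS}
{\sc P.~Knopf and A.~Signori}, {\em Existence of weak solutions to multiphase Cahn--Hilliard--Darcy and Cahn--Hilliard--Brinkman models for stratified tumor growth with chemotaxis and general source terms}, arXiv:2105.09068, 2021.

\bibitem{KVWZ}
{\sc T.~K\"oppl, E.~Vidotto, B.~Wohlmuth, and P.~Zunino}, {\em Mathematical modeling, analysis and numerical approximation of second-order elliptic problems with inclusions}, Mathematical Models and Methods in Applied Sciences, 28 (2018), pp.~953--978.

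\bibitem{LZ}
{\sc F.~Laurino and P.~Zunino}, {\em Derivation and analysis of coupled PDEs on manifolds with high dimensionality gap arising from topological model reduction}, ESAIM: Mathematical Modelling and Numerical Analysis, 53 (2019), pp.~2047--2080.

\bibitem{LM}
{\sc J.~L. Lions and E.~Magenes}, {\em Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{MKR}
{\sc R.~Masri, M.~Kuchta, and B.~Riviere}, {\em Discontinuous Galerkin methods for 3D--1D systems}, arXiv:2312.16565.

\bibitem{Simon}
{\sc J.~Simon}, {\em Compact sets in the space $L^p(0,T;B)$}, Annali di Matematica Pura ed Applicata, 146 (1986), pp.~65--96.

\bibitem{Stein}
{\sc E.~M. Stein}, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
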